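\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
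\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\tF}{\widetilde F}
\newcommand{\lo}{\Pi_{\rm lo}}
\newcommand{\hi}{\Pi_{\rm hi}}

\begin{document}

\title[Stability of Dirac standing waves with threshold obstructions]{Asymptotic stability of nonlinear Dirac standing waves in dimension three with threshold obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove orbital and asymptotic stability for standing waves of three dimensional nonlinear Dirac equations without assuming that the edges of the essential spectrum of the linearized operator are regular. Threshold resonances and threshold eigenvalues are allowed, and the standing wave need not be small. We assume spectral stability and a Fermi golden rule of second order. A threshold obstruction destroys the linear decay estimates on which stability proofs rest, but we show that it is damped by its own second harmonic. Locally in space the perturbation is $L^4$ in time, and the solution converges to the sum of a standing wave and a free wave. We give examples for both kinds of obstruction.
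\end{abstract}

\maketitle

\section{Introduction}

We study the nonlinear Dirac equation
\begin{equation}\label{nld}
i\partial_t\psi=(D+V(x))\psi+f(x,\psi),\qquad \psi(0)=\psi_0,
\end{equation}
for $x\in\R^3$ and $\psi(t,x)\in\C^4$. Here $D=-i\alpha\cdot\nabla+m\beta$ is the free Dirac operator of mass $m>0$. It satisfies $D^2=-\Delta+m^2$ and has spectrum $(-\infty,-m]\cup[m,\infty)$, see \cite{Th}. The potential $V$ is a Hermitian matrix with Schwartz entries, possibly zero.

The nonlinearity is the real gradient $f=\nabla_\psi G$ of a smooth real function with $G(x,e^{i\theta}\psi)=G(x,\psi)$ and $G=O(|\psi|^4)$ near $\psi=0$. We assume that each derivative of $G$ is bounded when $\psi$ is bounded, and we suppress the dependence on $x$. The standard example is the Soler nonlinearity $f=g(\psi^*\beta\psi)\beta\psi$ with $g(0)=0$. Write $\la u,v\ra=\operatorname{Re}\int u\cdot\bar v\,dx$. The equation is locally well-posed in $H^3$, and it conserves the charge and the energy,
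\[
Q(\psi)=\tfrac12\la\psi,\psi\ra,\qquad \cE(\psi)=\tfrac12\la(D+V)\psi,\psi\ra+\int G(\psi)\,dx .
\]

A standing wave is a solution of the form $e^{-i\w t}\phi_\w(x)$. Since the energy is strongly indefinite, the conservation laws alone do not give even orbital stability, and one has to rely on dispersion. This is a principal reason for studying the decay of linear Dirac evolutions.

The decay is sensitive to the edges of the essential spectrum. Erdo\u{g}an, Green and Toprak \cite{EGT} showed that a resonance or an eigenvalue there generically slows the rate $t^{-3/2}$ to $t^{-1/2}$, and they pointed to linearizations about special solutions as a setting where this matters. The slower rate is not square integrable, so the local smoothing and endpoint Strichartz estimates fail. For this reason stability theorems assume that the thresholds are regular. The assumption cannot be avoided along a whole branch of standing waves, since an obstruction appears whenever an internal mode enters or leaves the spectral gap. Our aim is to prove stability without it.

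To state the result, fix $\w_0\in(0,m)$ and put $\phi=\phi_{\w_0}$ and $\ell=m-\w_0$. Linearizing \eqref{nld} at $e^{-i\w_0t}\phi$ gives
\[
\partial_tr=-iLr,\qquad L=D-\w_0+V+f'(\phi).
\]
This equation is only real linear. As usual we identify $r$ with the pair $(r,\bar r)$, and we extend real linear and bilinear maps to complex linear and bilinear maps of $\C^8$-valued functions. Then $L$ becomes a self-adjoint operator $\cL$, and $-iL$ becomes $-i\cH$, where
\[
\cH=\cJ\cL=\cH_0+\cV,\qquad
\cJ=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
\cH_0=\begin{pmatrix}D-\w_0&0\\0&-\overline D+\w_0\end{pmatrix},
\]
and $\cV$ is a matrix with Schwartz entries. The essential spectrum of $\cH$ is $(-\infty,-\ell]\cup[\ell,\infty)$.

Let $\cR_0(z)=(\cH_0-z)^{-1}$ for $\operatorname{Im}z>0$, with its boundary values for real $z$, and let
\[
\|u\|_{Y_\pm}=\|\la x\ra^{\pm10}u\|_{H^3},\qquad
\cN_\lambda=\{U\in Y_-:\ U+\cR_0(\lambda)\cV U=0\}.
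\]
We call $\lambda\in\R$ \emph{exceptional} if $\cN_\lambda\ne\{0\}$, and we denote the set of positive exceptional values by $\Sigma$. The points of $\Sigma$ below $\ell$ are the internal modes. There is a \emph{threshold obstruction} if $\ell\in\Sigma$. A nonzero element of $\cN_\ell$ is a threshold eigenfunction if it lies in $L^2$, and a threshold resonance otherwise. We make the following assumptions.

\begin{enumerate}
\item[(H1)] The map $\w\mapsto\phi_\w$ is smooth near $\w_0$ with values in the Schwartz space, $\la\phi,\partial_\w\phi\ra\neq0$, and $\ker\cH$ is one dimensional.
\item[(H2)] (Spectral stability.) $\cH$ has no non-real eigenvalues, $\Sigma$ is finite, and $(\cL U,U)>0$ for every $\lambda\in\Sigma$ and every nonzero $U\in\cN_\lambda\cap L^2$.
\item[(H3)] If $\lambda\in\Sigma$, then $m-\w_0<2\lambda<m+\w_0$ and $2\lambda\notin\Sigma$.
\item[(H4)] (Fermi golden rule.) If $\lambda\in\Sigma$ and $0\ne U\in\cN_\lambda$, then the equation for the second harmonic,
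\[
(\cH-2\lambda)X=\cJ f''(\phi)(U,U),
\]
has no solution $X\in L^2$.
\end{enumerate}
The typical situation in which (H3) holds is $\w_0>m/3$ and $\Sigma\subset(\ell/2,\ell]$. Our main results are the following.

\begin{theorem}\label{thm:main}
Assume \textup{(H1)--(H4)}. The threshold $\ell$ may be regular, a resonance, an eigenvalue, or both a resonance and an eigenvalue. There is $\eps_1>0$ such that if $|\w_1-\w_0|<\eps_1$ and $\delta:=\|\psi_0-\phi_{\w_1}\|_{H^3}<\eps_1$, then the solution of \eqref{nld} exists for all $t\geq0$. It can be written as $\psi=e^{-i\theta(t)}(\phi_{\w(t)}+r(t))$ with
\begin{equation}\label{eq:main1}
\sup_{t\ge0}\big(\|r(t)\|_{H^3}+|\w(t)-\w_1|\big)+\Big(\int_0^\infty\|r(t)\|_{Y_-}^4\,dt\Big)^{1/2}\les\delta .
\end{equation}
Moreover, $\w(t)$ and $\theta'(t)$ have a common limit $\w_+$, and there is $\psi_+\in H^3$ such that
\begin{equation}\label{eq:main2}
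\lim_{t\to\infty}\big\|\psi(t)-e^{-i\theta(t)}\phi_{\w_+}-e^{-itD}\psi_+\big\|_{H^3}=0 .
\end{equation}
\end{theorem}

The spectral hypotheses concern the single frequency $\w_0$, and the constants do not depend on $\w_1$. The stability is therefore uniform while an internal mode is being born from the threshold. The multiplicities are arbitrary.

\begin{theorem}\label{thm:ex}
There are a compactly supported potential $V$, a quartic $G$, and a standing wave satisfying \textup{(H1)--(H4)} for which $\cH$ has a threshold resonance. The same is true with a threshold eigenvalue in place of the resonance.
\end{theorem}

More generally, Proposition~\ref{prop:small} verifies (H1)--(H4) for small standing waves in terms of $D+V$. There $D+V$ may have, at energy $m$, any of the obstructions classified in \cite{EGT}.

\begin{rmk}\label{rmk:sym}
Suppose that a closed subspace of $L^2$ reduces $D$, contains the $\phi_\w$, and is preserved by $V$, by $f$, and by multiplication by bounded radial functions. Then Theorem~\ref{thm:main} and its proof apply to data in this subspace, with the hypotheses imposed only on the restriction of $\cH$. This covers the usual symmetry classes of the Soler model with $V=0$, in which translations and rotations are eliminated.
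\end{rmk}

The closest earlier result is due to Boussaid and Cuccagna \cite{BC}. They proved orbital stability and \eqref{eq:main2} for Soler models with $\w_0>m/3$, assuming that $\cH$ has no resonances or eigenvalues in its essential spectrum, edges included. For small standing waves see \cite{B1,B2,CT}, where the thresholds are again regular. The same assumption is made in the theory of the three dimensional nonlinear Schr\"odinger equation, see \cite{Cu,CM1,CM2}.

Theorem~\ref{thm:main} does not contain the result of \cite{BC}, which allows internal modes below $\ell/2$ by means of Fermi golden rules of higher order. Note also that (H3) requires the embedded thresholds $\pm(m+\w_0)$ to be regular. As in \cite{BC}, we do not verify the hypotheses for a Soler model without potential.

The linear theory of threshold obstructions goes back to Jensen and Kato \cite{JK}. For linearized Schr\"odinger operators, see Erdo\u{g}an and Schlag \cite{ES} for the decay rates and Cuccagna and Pelinovsky \cite{CP} for the bifurcation of eigenvalues. Nonlinear results in the presence of a threshold resonance are known in one dimension, see for example \cite{LS}, and for the energy critical wave equation \cite{KS}, where the resonance comes from the scaling symmetry. We know of no earlier stability theorem for three dimensional standing waves that allows a threshold obstruction which is not generated by a symmetry.

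Our approach uses no low energy estimate for $e^{-it\cH}$ and no normal form. We decompose $r$ according to its frequency \emph{in time}. Away from $\pm\Sigma$ the resolvent is bounded, which gives local $L^2_t$ bounds. Near $\lambda\in\Sigma$ the function $r$ is locally close to the finite dimensional space $\cN_\lambda$, whether or not this space lies in $L^2$. By (H4) its second harmonic emits a wave whose charge controls the integral of the fourth power of its amplitude. That charge is in turn bounded by $\|r\|_{L^2}^2$, which we control by the energy and a compactness argument. The resulting $L^4_t$ bound is exactly what is needed to rule out a slowly spreading wave at the threshold.

We build on several known ideas. Modulation and the nonlinear Fermi golden rule come from \cite{SW1,Si,BP,SW2}, and the use of endpoint Strichartz estimates for non-localized data from \cite{GNT}. Treating a modulated phase as a small perturbation of an integrable operator valued kernel follows Beceanu \cite{Be}. Arguments based on the time spectrum of a solution and its highest frequency appear in the work of Komech and Komech \cite{KK}. Our high energy estimate adapts the angular decomposition of \cite{EGS,EGG}, and the proof of scattering uses the double Duhamel argument as in Tao \cite{Ta}.

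We use the following notation. Mixed norms have the time variable first. The Fourier transform in time is $\hat g(\tau)=\int e^{i\tau t}g(t)\,dt$. A \emph{cutoff} is the sum of a constant and a function in $C_c^\infty(\R)$. For a cutoff $\chi$ we write $\chi g$ for the multiplier $\chi(i\partial_t)g$, and $\check\chi$ for its kernel. Functions of $D$ are always written with their argument. We fix an even cutoff $\chi_0$ supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$, and set $\chi_\lambda^\eta(\tau)=\chi_0((\tau-\lambda)/\eta)$. The conjugation $\cC(u,v)=(\bar v,\bar u)$ anticommutes with $\cH$ and maps $\cN_\lambda$ onto $\cN_{-\lambda}$. We put $\Sigma_\pm=\Sigma\cup(-\Sigma)$.

Section~\ref{sec:lin} contains the linear estimates. Theorem~\ref{thm:main} is proved in Section~\ref{sec:nl}, and Theorem~\ref{thm:ex} in Section~\ref{sec:ex}.

\section{Propagator and resolvent estimates}\label{sec:lin}

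We start with the free evolution. Let $\cU g(t)=\int_{-\infty}^te^{-i(t-s)D}g(s)\,ds$. Stationary and non-stationary phase give
\begin{align}
|\partial_x^ne^{-itD}\zeta(D)h(x)|&\les(1+|t|+|x|)^{-3/2}\|h\|_{Y_+}&&\text{if }\zeta\in C_c^\infty,\label{eq:pt}\\
\|e^{-itD}\zeta(D)\|_{Y_+\to Y_-}&\les\la t\ra^{-3}&&\text{if $\zeta$ is a cutoff vanishing near }\pm m,\label{eq:fast}
\end{align}
and therefore
\begin{equation}\label{eq:loc}
\|e^{-itD}\|_{Y_+\to Y_-}\les\la t\ra^{-3/2}.
\end{equation}
We use the endpoint Strichartz estimates \cite{KT,MNO}
\[
\|e^{-itD}h\|_{L^2W^{s-5/6,6}}\les\|h\|_{H^s},\qquad
\|\cU g\|_{L^\infty H^{s-5/6}\cap L^2W^{s-5/3,6}}\les\|g\|_{L^2W^{s,6/5}} .
\]
Let $\lo=\chi_0(D/4m)$ and $\hi=1-\lo$. By the limiting absorption principle \cite{Ag,EGG}, the operator $\la x\ra^{-\nu}\hi(D-z)^{-1}\la x\ra^{-\nu}$ is bounded uniformly in $z\notin\R$ when $\nu>\frac12$. This gives the homogeneous, dual and retarded smoothing estimates \cite{Ka}. We take $\nu=\frac59$ and define, on any time interval,
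\begin{align*}
\|b\|_{X_2}&=\|b\|_{L^\infty H^3}+\|b\|_{L^2W^{1,6}}+\|\la x\ra^{-5/9}\hi b\|_{L^2H^3},\\
\|g\|_N&=\|g\|_{L^2W^{3,6/5}}+\inf_{g=g_1+g_2}\big(\|g_1\|_{L^1H^3}+\|\la x\ra^{5/9}g_2\|_{L^2H^3}\big).
\end{align*}
We use the Strichartz estimates for the $L^2W^{1,6}$ norm and for low frequencies, and the smoothing estimates for the rest. This yields
\begin{equation}\label{eq:X2}
\|e^{-itD}h\|_{X_2}\les\|h\|_{H^3},\qquad\|\cU g\|_{X_2}\les\|g\|_N,\qquad L^2Y_+\subset N,\qquad X_2\subset L^2Y_- .
\end{equation}

\begin{rmk}\label{rmk:ell}
Let $\chi\in C_c^\infty$, and let $\zeta$ be a bounded function on the spectrum of $D$ whose support is disjoint from that of $\chi$. Then $\zeta(D)\cU\chi$ has the smooth, compactly supported symbol $-i\chi(\tau)\zeta(D)(D-\tau)^{-1}$. Hence it is a convolution in $t$ with a Schwartz function with values in $B(H^2,H^3)$, and also in $B(Y_+)$ if $\zeta$ is a cutoff. The same holds for $D-i\gamma$ in place of $D$, continuously in $\gamma\in[0,1]$.
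\end{rmk}

Our localized sources will only be $L^4$ in time. To measure the waves they produce, let $B_k$ be the ball of radius $2$ about $k\in\Z^3$, put $[h]_k=\|h\|_{H^3(B_k)}$, and define
\[
\|a\|_{X_1}=\big\|[a]_k\big\|_{L^4\ell^{9/2}}+\big\|\la k\ra^{3/4}[a]_k\big\|_{L^\infty\ell^\infty}.
\]

\begin{lemma}\label{lem:X1}
If $\chi\in C_c^\infty$, then $\|\cU\chi g\|_{X_1}\les\|g\|_{L^4Y_+}$.
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty$ equal to $1$ near the support of $\chi$. By Remark~\ref{rmk:ell}, $(1-\zeta(D))\cU\chi g$ is bounded in $L^4Y_+\cap L^\infty Y_+$. Since $\chi$ is bounded on $L^4Y_+$, it remains to estimate $\partial_x^n\zeta(D)\cU g$ for $|n|\le3$. The pointwise bound follows from \eqref{eq:pt} and H\"older's inequality, because $\|(1+t+|x|)^{-3/2}\|_{L^{4/3}(0,\infty)}\les\la x\ra^{-3/4}$.

Let $\cU_j$ be the part of $\partial_x^n\zeta(D)\cU$ where $2^j\le1+t-s<2^{j+1}$. By \eqref{eq:pt} it maps $L^pY_+$ to $L^pL^\infty$ with norm $O(2^{-j/2})$ for every $p$. By \eqref{eq:X2},
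\[
\|\cU_jg(t)\|_{L^2}\les\|g\|_{L^2(t-2^{j+1},t;Y_+)},
\]
so it maps $L^2Y_+$ to $L^2L^2$ with norm $O(2^{j/2})$. Interpolation with the case $p=\infty$ bounds it uniformly from $L^4Y_+$ to $L^4L^4$. A second interpolation, with the case $p=4$, bounds it from $L^4Y_+$ to $L^4L^{9/2}$ by $O(2^{-j/18})$. We now sum in $j$.
\end{proof}

\begin{lemma}\label{lem:cubic}
Suppose that $u=a+b$ on a time interval, with $\|u\|_{L^\infty H^3}+\|a\|_{X_1}+\|b\|_{X_2}\le\rho\le1$. Then $\|u\|_{L^4L^6}\les\rho$ and $\|f(u)\|_N\les\rho^3$.
\end{lemma}

\begin{proof}
Since $f$ vanishes to third order, Moser's inequality gives $[f(u)]_k\les\|u\|_{L^\infty(B_k)}^2[u]_k$. The function $b$ is $O(\rho)$ in $L^4W^{1,6}$, so the sequence $\|u\|_{L^\infty(B_k)}$ is $O(\rho)$ in $L^4\ell^6$. This proves the first claim. By H\"older's inequality it also gives
\[
\|f(u)\|_{L^2W^{3,6/5}}\les\|[f(u)]_k\|_{L^2\ell^{6/5}}\les\rho^3 .
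\]

Using a partition of unity subordinate to the balls, write $f(u)=g_1+g_2$, where at each time $g_1$ collects the balls with $[a]_k\le\|b\|_{L^\infty}$. Then $\|g_1\|_{L^1H^3}\les\|b\|_{L^2L^\infty}^2\rho\les\rho^3$. On the other balls,
\[
\la k\ra^{5/9}[f(u)]_k\les\la k\ra^{5/9}[a]_k^2[u]_k
\les\rho\la k\ra^{-7/36}[a]_k\big([a]_k+[\lo b]_k\big)+\rho^2\la k\ra^{-5/9}[\hi b]_k .
\]
Since $X_2\subset L^4L^3$, Bernstein's inequality shows that $[\lo b]_k$ is $O(\rho)$ in $L^4\ell^{9/2}$. As $\la k\ra^{-7/36}\in\ell^{18}$, the right side is $O(\rho^3)$ in $L^2\ell^2$.
\end{proof}

We turn to the linearized operator. We have $L(i\phi)=0$ and $L\partial_\w\phi=\phi$. Let
\[
P_\w r=\frac{\la r,\phi_\w\ra\,\partial_\w\phi_\w+\la r,i\partial_\w\phi_\w\ra\,i\phi_\w}{\la\phi_\w,\partial_\w\phi_\w\ra},
\qquad W_\w r=-i\big(V+f'(\phi_\w)\big)r-P_\w r,
\]
and omit the subscript when $\w=\w_0$. Then $P$ is a projection that commutes with $\cH$, and $\cH$ is nilpotent on its range. The operator $W_\w:Y_-\to Y_+$ is bounded and smooth in $\w$. We include $P$ in $W$ because $\tH:=\cH-iP$ has no kernel. The range and the kernel of $P$ are $L$-orthogonal, and $e^{-it\cH}$ preserves the quadratic form of $L$. Therefore
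\begin{equation}\label{eq:form}
\la Lr,r\ra=\la Lh,h\ra-(1-e^{-2t})\la LPh,Ph\ra\qquad\text{if }r=e^{-it\tH}h.
\end{equation}

For a real Lipschitz function $\theta$ and $\gamma\ge0$ put
\[
K_{\theta,\gamma}F(t)=\int_{-\infty}^te^{i(\theta(t)-\theta(s))}e^{-(t-s)(iD+\gamma)}F(s)\,ds .
\]
We write $K_\theta$ if $\gamma=0$, and $K$ if in addition $\theta=\w_0t$. On pairs, $K$ has the symbol $\hat K(\tau)=-i\cR_0(\tau)$, and $M:=I-KW$ has the symbol
\[
M(z)=I+\cR_0(z)(\cV-iP).
\]
We use \eqref{eq:loc} together with $\int\la t\ra^{-3/2}\min(1,\eta|t|)\,dt\les\eta^{1/2}$. This shows that $\cR_0(z):Y_+\to Y_-$ is uniformly $\frac12$-H\"older continuous for $\operatorname{Im}z\ge0$. It also shows that, for $1\le p\le\infty$,
\begin{align}
\|K_\theta-K\|_{L^pY_+\to L^pY_-}&\les\|\theta'-\w_0\|_{L^\infty}^{1/2},\label{eq:Kpert}\\
\|(M-M(\lambda))\chi_\lambda^\eta\|_{L^pY_-\to L^pY_-}&\les\eta^{1/2}.\label{eq:wiener}
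\end{align}
For \eqref{eq:wiener} we used that $\|\check\chi^\eta_\lambda(\cdot-t)-e^{i\lambda t}\check\chi^\eta_\lambda\|_{L^1}\les\min(1,\eta|t|)$.

\begin{lemma}\label{lem:M}
For $\operatorname{Im}z\geq0$ the operator $M(z)$ is Fredholm of index zero on $Y_-$. Its kernel is $\cN_z$ if $z\in\Sigma_\pm$, and is trivial otherwise. Outside any neighborhood of $\Sigma_\pm$, the operators $M(z)^{-1}$ on $Y_-$ and $(I-W\hat K(z))^{-1}=I+WM(z)^{-1}\hat K(z)$ on $Y_+$ are uniformly bounded.
\end{lemma}

\begin{proof}
The operator $\cR_0(z):Y_+\to Y_-$ is compact. If $M(z)U=0$, then $(\tH-z)U=0$. Applying $P$ gives $PU=0$, since $z\ne-i$. Thus $U+\cR_0(z)\cV U=0$. For non-real $z$ this forces $U=0$ by (H2). For $z=0$ it forces $U=PU=0$ by (H1). Conversely, $PU=0$ for $U\in\cN_z$ with $z\ne0$. This identifies the kernels.

The operator $M(z)$ is continuous and tends to $I$ as $\operatorname{Im}z\to\infty$. By symmetry it remains to treat $\mu:=\operatorname{Re}z\gg1$ and $0<\operatorname{Im}z\les1$. There $M(z)^{-1}=I-(\tH-z)^{-1}(\cV-iP)$, so it suffices to bound $(\tH-z)^{-1}$ from $Y_+$ to $Y_-$. On the range of $P$ this is clear, and on its kernel $\tH=\cH$. We claim that
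\begin{equation}\label{eq:high}
\|\la x\ra^{-10}U\|_{L^2}\les\|\la x\ra^{10}h\|_{L^2}\qquad\text{if }U\in H^1\text{ and }(\cH-z)U=h.
\end{equation}
Applying this inductively to the derivatives of $U$ then finishes the proof.

Let $e_1,\dots,e_6$ be the signed coordinate vectors. Choose smooth functions $p_j$, compactly supported in
\[
\Omega_j=\{0.9<|\xi|<1.1,\ \xi\cdot e_j>|\xi|/2\},
\]
with sum $1$ near the unit sphere. Let $p_0=1-\sum p_j$ and $U_j=p_j(-i\nabla/\mu)U$. Put
\[
R=\|\la x\ra^{10}h\|_{L^2}+\mu^{-1}\|\la x\ra^{-10}U\|_{L^2}.
\]
The symbol of $\cR_0(z)$ is $O(\mu^{-1})$ on the support of $p_0(\cdot/\mu)$, so $\|U_0\|_{L^2}\les R$. For $j\geq1$ the commutator of $\cV$ and $p_j(-i\nabla/\mu)$ gains a factor $\mu^{-1}$. Hence
\[
(\cH_0-z)U_j=h_j-\cV U_j,\qquad\|\la x\ra h_j\|_{L^2}\les R .
\]

Suppose that $e_j=(1,0,0)$, and take $\tilde p\in C_c^\infty(\Omega_j)$ with $\tilde pp_j=p_j$. The symbol of each block of $\cR_0(z)$ is a matrix of degree one in $(\xi,z)$ divided by $\xi_1^2-\kappa^2$, where $\kappa^2=(z\pm\w_0)^2-m^2-\xi_2^2-\xi_3^2$. On $\mu\Omega_j$ we may take $\operatorname{Re}\kappa\sim\mu$ and $\operatorname{Im}\kappa>0$. Multiplied by $\tilde p(\xi/\mu)$, the symbol is therefore $(\xi_1-\kappa)^{-1}$ times a bump function at scale $\mu$. Its inverse Fourier transform in $\xi_1$ is $O(\one_{x_1>0}+\la\mu x_1\ra^{-2})$.

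By Plancherel's theorem in the other two variables, the bounded function $n(s)=\|U_j(s,\cdot)\|_{L^2(\R^2)}$ satisfies
\[
n(s)\les R+\int_{-\infty}^s\la s'\ra^{-2}n(s')\,ds'+\mu^{-1}\sup n .
\]
Gronwall's inequality gives $\sup n\les R$ for large $\mu$. Summing in $j$ and absorbing the second term of $R$ proves \eqref{eq:high}.
\end{proof}

The next proposition is our substitute for a coercive energy. Let $\Lambda_*=2\max\Sigma$, or $\Lambda_*=0$ if $\Sigma$ is empty. By (H3) we can fix
\[
\chi_*\in C_c^\infty((-m,\infty)),\qquad\chi_*=1\text{ near }[\w_0-\Lambda_*,\w_0+\Lambda_*].
\]
Let $\Pi=\one_{[m,R_*]}(D)$, where $R_*>m$ lies to the right of the support of $\chi_*$. Then Remark~\ref{rmk:ell} applies to $(1-\Pi)\cU\chi_*$.

\begin{prop}\label{prop:coer}
Let $0\le\gamma_n\to0$ and $\|\theta_n'-\w_0\|_{L^\infty}\to0$. Suppose that $r_n$ and $F_n$ vanish for $t<0$, that $\|r_n\|_{L^\infty H^3}=1$, and that
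\[
\|r_n-K_{\theta_n,\gamma_n}F_n\|_{L^\infty H^3}+\|F_n-Wr_n\|_{L^\infty Y_+}+\|(1-\chi_*)(e^{-i\theta_n}F_n)\|_{L^2Y_+}\to0 .
\]
Then $\la Lr_n(t),r_n(t)\ra$ does not tend to zero uniformly in $t$.
\end{prop}

\begin{proof}
Suppose that it does. We may replace $r_n$ by $K_{\theta_n,\gamma_n}F_n$, which is uniformly Lipschitz in $t$ with values in $H^2$. After translating in time and subtracting a constant from $\theta_n$, we have $\|r_n(0)\|_{H^3}\ge\frac12$ and $\theta_n(0)=0$. Along a subsequence, $r_n(t)\rightharpoonup r_*(t)$ in $H^3$ for every $t\in\R$. Then $F_n(t)\to Wr_*(t)$ weakly in $Y_+$, and hence strongly in $H^2$. By \eqref{eq:loc} and dominated convergence, $Mr_*=0$.

Let $\lambda\notin\Sigma_\pm$. Then
\[
M(\lambda)\chi^\eta_\lambda r_*=-(M-M(\lambda))\chi_\lambda^{2\eta}\chi_\lambda^\eta r_*,
\]
and \eqref{eq:wiener} with $p=\infty$ gives $\chi_\lambda^\eta r_*=0$ for small $\eta$. So the bounded function $r_*$ has its Fourier transform supported in $\Sigma_\pm$. Hence
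\[
r_*(t)=\sum_{\lambda\in\Sigma_\pm}e^{-i\lambda t}U_\lambda,\qquad U_\lambda\in\cN_\lambda .
\]
Each $U_\lambda$ is a time average of $e^{i\lambda t}r_*$, so it lies in $H^3$. In particular, resonances cannot occur in the limit. Eigenfunctions with different eigenvalues are $\cL$-orthogonal. Thus (H2) gives $\la Lr_*(0),r_*(0)\ra>0$ unless $r_*=0$.

By \eqref{eq:X2}, the source $(1-\chi_*)(e^{-i\theta_n}F_n)$ contributes $o(1)$ to $r_n(0)$ in $H^3$. Remark~\ref{rmk:ell} and dominated convergence then show that $(1-\Pi)r_n(0)$ converges strongly in $H^3$. So $d_n=r_n(0)-r_*(0)$ tends to zero weakly, and $(1-\Pi)d_n\to0$ in $H^3$. It follows that
\[
\la Lr_n(0),r_n(0)\ra\ge\la Lr_*(0),r_*(0)\ra+\ell\,\|\Pi d_n\|_{L^2}^2+o(1).
\]
Therefore $r_*=0$, and $\Pi d_n\to0$ in $L^2$ and hence in $H^3$. This contradicts $\|r_n(0)\|_{H^3}\ge\frac12$.
\end{proof}

\begin{corollary}\label{cor:lin}
Let $r(t)=\one_{t\ge0}\,e^{-it\tH}h$, and let $\chi$ be a cutoff vanishing near $\Sigma_\pm$. Then
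\[
\|r\|_{L^\infty H^3}+\|\chi r\|_{L^2Y_-}\les\|h\|_{H^3}.
\]
\end{corollary}

\begin{proof}
For $\operatorname{Im}z>0$ we have
\[
(\tH-z)^{-1}=M(z)^{-1}\cR_0(z)=\cR_0(z)-\cR_0(z)(\cV-iP)M(z)^{-1}\cR_0(z).
\]
By Lemma~\ref{lem:M} this is uniformly bounded on $H^3$ in each half-plane $\operatorname{Im}z\ge\gamma>0$. By the Gearhart--Pr\"uss theorem \cite{Pr}, $e^{-\gamma t}r$ is therefore bounded in $H^3$ for each $\gamma>0$. Plancherel's theorem and \eqref{eq:X2} give
\begin{equation}\label{eq:gam}
\|\chi(e^{-\gamma t}r)\|_{L^2Y_-}\les\|h\|_{H^3},\qquad\text{uniformly in }\gamma>0.
\end{equation}

If the semigroup were unbounded, we could choose $h_n\to0$ and $\gamma_n\to0$ so that $r_n=\one_{t\geq0}e^{-\gamma_nt}e^{-it\tH}h_n$ has norm one in $L^\infty H^3$. By Duhamel's formula and \eqref{eq:gam}, Proposition~\ref{prop:coer} applies with $F_n=Wr_n$ and $\theta_n=\w_0t$. Its conclusion contradicts \eqref{eq:form}. So the semigroup is bounded, and we may let $\gamma\to0$ in \eqref{eq:gam}.
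\end{proof}

\section{Nonlinear dispersive estimates}\label{sec:nl}

In this section we prove Theorem~\ref{thm:main}. As long as $\psi$ stays near the orbit of $\phi$, the implicit function theorem gives $C^1$ functions $\theta$ and $\w$ such that
\[
\psi=e^{-i\theta}(\phi_\w+r),\qquad P_\w r=0 .
\]
We may assume $\theta(0)=0$. Since $\|r(0)\|_{H^3}+|\w(0)-\w_1|\les\delta$, we may also redefine $\delta=\|r(0)\|_{H^3}$. On an interval $[0,T]$ where the decomposition is valid, put
\begin{gather*}
S=\|r\|_{L^\infty(0,T;H^3)},\qquad Z=\|r\|_{L^4(0,T;Y_-)},\qquad\Gamma=\|f(r)\|_{N(0,T)},\\
E=S+Z^2+\Gamma,\qquad\eps=E+|\w(0)-\w_0| .
\end{gather*}
The main step is the following a priori bound. All constants in this section are independent of $T$.

\begin{prop}\label{prop:boot}
There are $\eps_0>0$ and $C$ such that $\eps\le\eps_0$ implies $E\le C\delta$.
\end{prop}

We set up the equation in Subsection~\ref{ss:mod}. In Subsections~\ref{ss:away} and~\ref{ss:at} we estimate the frequencies away from and near $\Sigma_\pm$, and we prove the proposition. Scattering is proved in Subsection~\ref{ss:scat}.

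\subsection{The modulation equations}\label{ss:mod}

Let $N_\w(r)=f(\phi_\w+r)-f(\phi_\w)-f'(\phi_\w)r-f(r)$. Since $P_\w r=0$, equation \eqref{nld} becomes
\begin{equation}\label{eq:r}
\begin{gathered}
\partial_tr=-i(D-\theta')r+F-if(r),\\
F=W_\w r-iN_\w(r)+i(\theta'-\w)\phi_\w-\w'\partial_\w\phi_\w .
\end{gathered}
\end{equation}
By Taylor's formula,
\[
N_\w(r)=\tfrac12f''(\phi_\w)(r,r)+\tfrac12\int_0^1(1-s)^2\big[f'''(\phi_\w+sr)-f'''(sr)\big](r,r,r)\,ds .
\]
The coefficients decay rapidly in $x$, so the integral is $O(S\|r\|_{Y_-}^2)$ in $Y_+$. We apply $P_\w$ to \eqref{eq:r} and use $P_\w\partial_tr=-\w'(\partial_\w P_\w)r$. This gives
\[
i(\theta'-\w)\phi_\w-\w'\partial_\w\phi_\w=P_\w\big(iN_\w(r)+if(r)\big)+O\big(S|\w'|+S|\theta'-\w|\big).
\]
Let $B:Y_-\times Y_-\to Y_+$ be the bounded symmetric map $B(r,r)=-\frac12(1-P)\big(if''(\phi)(r,r)\big)$. Conservation of $Q(\psi)=Q(\phi_\w)+Q(r)$ gives $|\w(t)-\w(0)|\les S^2$. We conclude that on $[0,T]$,
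\begin{equation}\label{eq:mod}
|\w'|+|\theta'-\w|\les\|r\|_{Y_-}^2,\qquad\|F-W_\w r-B(r,r)\|_{Y_+}\les\eps\|r\|_{Y_-}^2 .
\end{equation}

To use the Fourier transform we extend these functions to $\R$. Outside $[0,T]$ we set $\w=\theta'=\w_0$, keeping $\theta$ continuous. For $t<0$ we set $r=F=0$. For $t>T$ we set $r=e^{-i(t-T)\tH}r(T)$ and $F=Wr$. Let $r_T=\one_{[0,T]}r$. By Corollary~\ref{cor:lin}, \eqref{eq:X2} and \eqref{eq:mod},
\begin{gather}
\|r\|_{L^\infty H^3}+\|F\|_{L^\infty Y_+}\les S,\qquad\|F-Wr\|_{L^\infty Y_+}\les\eps S,\label{eq:sup}\\
r=b_0+K_\theta F,\qquad\|b_0\|_{L^\infty H^3}+\|b_0\|_{L^2Y_-}\les\delta+\Gamma,\label{eq:duh}\\
\|F-W_\w r-B(r_T,r_T)\|_{L^2Y_+}\les\eps E.\label{eq:F}
\end{gather}
Here $b_0$ is the contribution of $r(0)$ and $f(r_T)$ to Duhamel's formula.

The conserved functional $\cE-\w(0)Q$ has a critical point at $\phi_{\w(0)}$, with Hessian $L+O(\eps)$. Also, $e^{i\theta}\psi=\phi_{\w(0)}+r+O(S^2)$. Taylor's formula for $t\le T$, and \eqref{eq:form} with $Pr(T)=O(\eps E)$ for $t>T$, give
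\begin{equation}\label{eq:en}
\sup_{t\in\R}|\la Lr,r\ra|\les\delta^2+\eps E^2 .
\end{equation}

Finally, let $\Theta=\theta-\w_0t$ and $p=(\w-\w_0,\Theta')$. By \eqref{eq:mod}, both $\w'$ and $\theta'-\w$ are $O(Z^2)$ in $L^2(0,T)$. The jumps of $p$ at $0$ and $T$ are $O(\eps)$. Hence the coefficients vary slowly, in the sense that
\begin{equation}\label{eq:slow}
\|p\|_{L^\infty}\les\eps,\qquad\|p(\cdot+s)-p\|_{L^2(\R)}\les\eps\la s\ra .
\end{equation}

\subsection{Estimates away from the exceptional frequencies}\label{ss:away}

We cannot treat $(W_\w-W)r$ as an error term, since $r$ is not square integrable in time. Instead we show that it hardly changes frequencies.

\begin{defin}
A cutoff is admissible if it is constant near each of the four thresholds $\pm(m-\w_0)$, $\pm(m+\w_0)$. It is non-resonant if, in addition, it vanishes near $\Sigma_\pm$.
\end{defin}

In the next two lemmas, the constants and the required smallness of $\eps$ depend on the cutoffs.

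\begin{lemma}\label{lem:comm}
Let $\chi,\chi'$ be cutoffs, and let $g$ take values in $Y_+$ or $Y_-$.
\begin{enumerate}
\item[(a)] If $\chi$ and $\chi'$ have disjoint supports, then $\|\chi e^{\pm i\Theta}\chi'g\|_{L^2}\les\eps\|g\|_{L^\infty}$.
\item[(b)] $\|[\chi,W_\w]g\|_{L^2Y_+}\les\eps\|g\|_{L^\infty Y_-}$ and $\|[\chi,\one_{[0,T]}]g\|_{L^2}\les\|g\|_{L^\infty}$.
\item[(c)] If $\chi$ is admissible, then $\|[\chi,K_\theta]g\|_{L^2Y_-}\les\eps\|g\|_{L^\infty Y_+}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $\Theta(t-s)=\Theta(t)-s\Theta'(t)+e(t,s)$. By \eqref{eq:slow}, $\|e(\cdot,s)\|_{L^2}\les\eps\la s\ra^2$. So, up to an acceptable error, $\chi e^{i\Theta}\chi'g$ equals
\[
e^{i\Theta(t)}\int\check\chi(s)e^{-is\Theta'(t)}(\chi'g)(t-s)\,ds .
\]
This vanishes for each $t$, because the translate of $\chi$ by $\Theta'(t)=O(\eps)$ is still supported away from $\chi'$. The other sign is the same.

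(b) We have $[\chi,W_\w]g(t)=\int\check\chi(s)(W_{\w(t-s)}-W_{\w(t)})g(t-s)\,ds$, and we apply \eqref{eq:slow}. The second bound is proved in the same way.

(c) By conjugation it is enough to treat the first component of a pair. There $K_\theta=e^{i\Theta}Ke^{-i\Theta}$, and $K$ has the kernel $k(t)=\one_{t>0}e^{-it(D-\w_0)}$. Take $\zeta_\pm\in C_c^\infty$ equal to $1$ near $\pm m-\w_0$, such that $\chi$ is constant near the support of each. Split
\[
K=K\zeta_++K\zeta_-+K',\qquad K'=K(1-\zeta_+-\zeta_-).
\]

To treat $K\zeta_\pm$, subtract a constant from $\chi$ so that it vanishes near the support of $\zeta_\pm$. Choose $\tilde\zeta$ supported away from $\chi$ with $\tilde\zeta\zeta_\pm=\zeta_\pm$. The two terms of the commutator are then
\[
(\chi e^{i\Theta}\tilde\zeta)K\zeta_\pm e^{-i\Theta}g\qquad\text{and}\qquad e^{i\Theta}K(\zeta_\pm e^{-i\Theta}\chi)g .
\]
Both are bounded by (a) and \eqref{eq:loc}.

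We claim that the kernel of $K'$ satisfies $\|k'(t)\|_{Y_+\to Y_-}\les\la t\ra^{-3}$. Let $\zeta\in C_c^\infty$ be $1$ near $\pm m$ and have sufficiently small support. For $K'(1-\zeta(D))$ the claim follows from \eqref{eq:fast}. The kernel of $K'\zeta(D)$ is bounded, and its symbol is smooth with integrable derivatives of all positive orders. This proves the claim.

Now let $c(t,s)=e^{i(\Theta(t)-\Theta(t-s))}$. Then
\[
[\chi,e^{i\Theta}K'e^{-i\Theta}]g(t)=\iint\check\chi(s')k'(s)\big(c(t-s',s)-c(t,s)\big)g(t-s-s')\,ds\,ds' .
\]
By \eqref{eq:slow}, $\|c(\cdot-s',s)-c(\cdot,s)\|_{L^2}\les\eps|s|\la s'\ra$, and (c) follows.
\end{proof}

Let $\tF=e^{-i\theta}F$. Fix an admissible $\chi^\flat\in C_c^\infty$ which is $1$ near $[-\Lambda_*,\Lambda_*]$ and is supported in the interior of the set where $\chi_*(\w_0+\cdot)=1$. Then $\chi^\sharp=1-\chi^\flat$ is non-resonant, and Lemma~\ref{lem:comm}(a) gives
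\begin{equation}\label{eq:lab}
\|(1-\chi_*)\tF\|_{L^2Y_+}\les\|\chi^\sharp F\|_{L^2Y_+}+\eps E .
\end{equation}

\begin{lemma}\label{lem:nonres}
We have $\Gamma\les E^{3/2}$. If $\chi$ is non-resonant, then $\|\chi F\|_{L^2Y_+}+\|\chi r_T\|_{L^2Y_-}\les E$, and
\begin{equation}\label{eq:harm}
\big\|\chi F-(I-W\hat K(i\partial_t))^{-1}\chi B(r_T,r_T)\big\|_{L^2Y_+}\les\delta+\eps^{1/2}E .
\end{equation}
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:lin}, $\chi F\in L^2Y_+$. Apply $\chi$ to \eqref{eq:duh} and \eqref{eq:F}, and use Lemma~\ref{lem:comm} with \eqref{eq:sup}. With errors measured in $L^2Y_-$ and $L^2Y_+$, we obtain
\[
\chi r=K_\theta\chi F+O(\delta+\Gamma+\eps E),\qquad\chi F=W_\w\chi r+\chi B(r_T,r_T)+O(\eps E).
\]
Together with \eqref{eq:Kpert} this gives
\begin{equation}\label{eq:closed}
(I-WK)\chi F=\chi B(r_T,r_T)+O\big(\delta+\Gamma+\eps E+\eps^{1/2}\|\chi F\|_{L^2Y_+}\big).
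\end{equation}
By Lemma~\ref{lem:M}, the symbol of $I-WK$ has a bounded inverse on the support of $\chi$. Moreover $\|B(r_T,r_T)\|_{L^2Y_+}\les Z^2$ and $\delta+\Gamma\le E$. Plancherel's theorem therefore gives $\|\chi F\|_{L^2Y_+}\les E$. The same bound follows for $\chi r$, and then for $\chi r_T$ by Lemma~\ref{lem:comm}(b).

Let $\tF_T=\one_{[0,T]}\tF$. By \eqref{eq:mod}, \eqref{eq:lab} and Lemma~\ref{lem:comm}(b),
\begin{equation}\label{eq:FT}
\|\tF_T\|_{L^4Y_+}\les Z,\qquad\|(1-\chi_*)\tF_T\|_{L^2Y_+}\les E .
\end{equation}
On $[0,T]$ the function $u=e^{-i\theta}r$ is the sum of
\begin{equation}\label{eq:ab}
a=\cU\chi_*\tF_T\qquad\text{and}\qquad b=e^{-itD}r(0)-i\,\cU\big(\one_{[0,T]}f(u)\big)+\cU(1-\chi_*)\tF_T .
\end{equation}
Lemma~\ref{lem:X1} and \eqref{eq:X2} give $\|a\|_{X_1}\les E^{1/2}$ and $\|b\|_{X_2}\les E$. So $\Gamma\les E^{3/2}$ by Lemma~\ref{lem:cubic}. Inserting this in \eqref{eq:closed} proves \eqref{eq:harm}.
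\end{proof}

\subsection{Estimates at the exceptional frequencies}\label{ss:at}

We first put the Fermi golden rule in quantitative form. For $\tau>m$ let $\cT(\tau)h\in L^2(S^2)$ be the restriction to $|\xi|=\sqrt{\tau^2-m^2}$ of the spatial Fourier transform of $\one_{[m,\infty)}(D)h$. On pairs, $\cT(\tau)$ acts on the first component. As an operator on $Y_+$ it is locally Lipschitz in $\tau$. For $\Lambda\in2\Sigma$ put
\[
\cS_\Lambda=\cT(\w_0+\Lambda)\big(I-W\hat K(\Lambda)\big)^{-1}.
\]

\begin{lemma}\label{lem:fgr}
Let $U_\lambda\in\cN_\lambda$ for $\lambda\in\Sigma_\pm$, with $U_{-\lambda}=\cC U_\lambda$. Then
\[
\sum_\lambda\|U_\lambda\|_{Y_-}^2\les\sum_{\Lambda\in2\Sigma}\Big\|\cS_\Lambda\sum_{\lambda+\lambda'=\Lambda}B(U_\lambda,U_{\lambda'})\Big\|_{L^2(S^2)} .
\]
\end{lemma}

\begin{proof}
The spaces $\cN_\lambda$ are finite dimensional. By homogeneity it suffices to show that the right side vanishes only if all $U_\lambda$ do. Suppose not, and let $\lambda$ be the largest frequency with $U=U_\lambda\ne0$. For $\Lambda=2\lambda$ only one term of the inner sum survives, so $\cS_\Lambda B(U,U)=0$.

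By (H3), the second block of $\cH_0-\Lambda$ is invertible. Dividing by the symbol of the first block, we see that for $g\in Y_+$,
\begin{equation}\label{eq:div}
(\cH_0-\Lambda)X=g\text{ has a solution }X\in L^2\quad\Longleftrightarrow\quad\cT(\w_0+\Lambda)g=0,
\end{equation}
and that in this case $X=\cR_0(\Lambda)g$. Since $I-W\hat K=I+(\cV-iP)\cR_0$, we obtain $X\in L^2$ with
\[
(\tH-\Lambda)X=B(U,U)=-\tfrac i2(1-P)\cJ f''(\phi)(U,U).
\]
Here $PX=0$, and $\cH-\Lambda$ is invertible on the range of $P$. Adding an element of this range to $2iX$ gives an $L^2$ solution of the equation in (H4), a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:boot}]
If the proposition is false, there is a sequence of solutions and times $T$ along which $\eps\to0$ and $\delta=o(E)$. We know that $\Gamma=o(E)$. We will show that $S=o(E)$ and $Z^2=o(E)$, which is a contradiction. Below, $\eta$ is a small fixed number. The terms $o(\cdot)$ may depend on $\eta$, but the implicit constants do not.

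\emph{Step 1: the quadratic source.}
For $\lambda\in\Sigma_\pm$ let $r_\lambda=\chi_\lambda^\eta r_T$, so that $\|r_\lambda\|_{L^4Y_-}\les Z$. The cutoff $1-\sum\chi_\lambda^\eta$ is non-resonant. By Lemma~\ref{lem:nonres}, $r_T-\sum r_\lambda$ is bounded by $C_\eta E$ in $L^2Y_-\cap L^\infty Y_-$. Therefore
\begin{equation}\label{eq:split}
\begin{aligned}
r_T&=\sum_\lambda r_\lambda+o(E^{1/2})&&\text{in }L^4Y_-,\\
B(r_T,r_T)&=\sum_{\lambda,\lambda'}B(r_\lambda,r_{\lambda'})+o(E)&&\text{in }L^2Y_+ .
\end{aligned}
\end{equation}
The frequencies of $B(r_\lambda,r_{\lambda'})$ lie within $2\eta$ of $\lambda+\lambda'$.

\emph{Step 2: $S=o(E)$.}
For small $\eta$, the cutoff $\chi^\sharp$ annihilates each $B(r_\lambda,r_{\lambda'})$. By \eqref{eq:harm} and \eqref{eq:lab}, $\|(1-\chi_*)\tF\|_{L^2Y_+}=o(E)$. Suppose that $S\gtrsim E$ along a subsequence. By \eqref{eq:sup} and \eqref{eq:duh}, Proposition~\ref{prop:coer} then applies to $r$ and $F$ divided by $\|r\|_{L^\infty H^3}$. Its conclusion contradicts \eqref{eq:en}.

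\emph{Step 3: reduction to the spaces $\cN_\lambda$.}
We claim that $\|Mr_T\|_{L^4Y_-}=o(E^{1/2})$. For $t\le T$, causality gives
\[
Mr_T=b_0+(K_\theta W_\w-KW)r_T+K_\theta(F-W_\w r),
\]
which is $O(E+\eps^{1/2}Z)$ in $L^4Y_-$. For $t>T$, \eqref{eq:loc} gives $\|Mr_T(t)\|_{Y_-}=\|KWr_T(t)\|_{Y_-}\les S\la t-T\ra^{-1/2}$. This proves the claim.

By \eqref{eq:wiener}, $\|M(\lambda)r_\lambda\|_{L^4Y_-}\les\eta^{1/2}Z+o(E^{1/2})$. Let $U_\lambda(t)$ be the orthogonal projection in $Y_-$ of $r_\lambda(t)$ onto $\cN_\lambda$. Then $U_{-\lambda}=\cC U_\lambda$. Since $M(\lambda)$ is Fredholm with kernel $\cN_\lambda$,
\begin{equation}\label{eq:ker}
\|r_\lambda-U_\lambda\|_{L^4Y_-}\les\eta^{1/2}Z+o(E^{1/2}).
\end{equation}

\emph{Step 4: the emitted charge.}
Fix $\Lambda\in2\Sigma$, and let
\[
F_\Lambda=(I-W\hat K(i\partial_t))^{-1}\sum_{\lambda+\lambda'=\Lambda}B(r_\lambda,r_{\lambda'}).
\]
Its frequencies lie within $2\eta$ of $\Lambda$. It is $O(Z^2)$ in $L^2Y_+$, and hence in $L^\infty Y_+$. By (H3), $\chi_\Lambda^{10\eta}$ is non-resonant for small $\eta$. So \eqref{eq:harm} and \eqref{eq:split} give $\chi_\Lambda^{10\eta}F=F_\Lambda+o(E)$ in $L^2Y_+$.

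Choose cutoffs $0\le\zeta,\tilde\zeta\le1$ that equal $1$ within $3\eta$ of $\w_0+\Lambda$ and are supported within $4\eta$ of it, with $\tilde\zeta=1$ near the support of $\zeta$. Let $F_\Lambda^1$ be the first component of $F_\Lambda$. We apply Lemma~\ref{lem:comm}(a) to $(1-\chi_\Lambda^{10\eta})F$ and to $F^1_\Lambda$. This gives
\begin{equation}\label{eq:band}
\zeta\tF=e^{-i\theta}F_\Lambda^1+o(E)\qquad\text{in }L^2Y_+,
\end{equation}
and the same for $\tilde\zeta\tF$.

By \eqref{eq:sup}, \eqref{eq:duh} and Step 2, $\cU\tF=e^{-i\theta}(r-b_0)$ is $o(E)$ in $L^\infty L^2$. So is $\zeta(D)\cU(1-\tilde\zeta)\tF$. Indeed, the kernel of $\zeta(D)\cU(1-\tilde\zeta)$ is bounded and its symbol is smooth with integrable derivatives, so the kernel is integrable. Hence $\zeta(D)\cU\tilde\zeta\tF=o(E)$ in $L^\infty L^2$. Letting $t\to\infty$ and using Plancherel's theorem in $x$, we find
\[
\Big(\int\big\|\zeta(\tau)\cT(\tau)\widehat{\tF}(\tau)\big\|_{L^2(S^2)}^2\,d\tau\Big)^{1/2}
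\sim\Big\|\int_\R e^{isD}\zeta(D)(\tilde\zeta\tF)(s)\,ds\Big\|_{L^2}=o(E).
\]
Replacing $\cT(\tau)$ by $\cT(\w_0+\Lambda)$ costs $O(\eta Z^2)+o(E)$. By \eqref{eq:band}, $\cT(\w_0+\Lambda)F_\Lambda$ is thus $O(\eta Z^2)+o(E)$ in $L^2L^2(S^2)$. Next we replace $\hat K(\tau)$ by $\hat K(\Lambda)$ using H\"older continuity, and $r_\lambda$ by $U_\lambda$ using \eqref{eq:ker}. We arrive at
\[
\Big\|\cS_\Lambda\sum_{\lambda+\lambda'=\Lambda}B(U_\lambda,U_{\lambda'})\Big\|_{L^2L^2(S^2)}\les\eta^{1/2}Z^2+o(E).
\]

Apply Lemma~\ref{lem:fgr} at each time and take $L^2$ norms in $t$. With \eqref{eq:split} and \eqref{eq:ker} this gives
\[
Z^2\les\sum_\lambda\|U_\lambda\|_{L^4Y_-}^2+\eta Z^2+o(E)\les\eta^{1/2}Z^2+o(E).
\]
Choosing $\eta$ small, we conclude that $Z^2=o(E)$.
\end{proof}

\subsection{Scattering}\label{ss:scat}

The Duhamel integral of a source that is only $L^4$ in time need not converge in $L^2$. The next lemma shows that, if it stays bounded, it does converge along some sequence of times.

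\begin{lemma}\label{lem:dd}
Let $g\in L^4Y_+$ vanish for $t<0$, and suppose that $a=\cU\chi_*g$ is bounded in $H^3$ for $t\ge0$. Then $e^{itD}a(t)$ has a weak limit $a_+\in H^3$, and $v(t)=a(t)-e^{-itD}a_+$ satisfies
\[
\lim_{t\to\infty}\|(1-\Pi)v(t)\|_{H^3}=0,\qquad\liminf_{t\to\infty}\|v(t)\|_{H^3}=0 .
\]
\end{lemma}

\begin{proof}
Let $n(s)=\|\chi_*g(s)\|_{Y_+}$. This function is in $L^4$ and decays rapidly as $s\to-\infty$. For $h\in Y_+$ the integral $\int\la\chi_*g(s),e^{-isD}h\ra\,ds$ converges absolutely by \eqref{eq:loc}. By density and boundedness, the weak limit exists. By Remark~\ref{rmk:ell}, $(1-\Pi)a(t)\to0$ in $H^3$. Hence $(1-\Pi)a_+=0$, and the first limit follows.

It remains to show that $\liminf\|v\|_{L^2}=0$. By weak convergence, $\|v\|_{L^2}^2=\la a,v\ra+o(1)$. We write $a$ as a Duhamel integral over the past and $v$ as a weakly convergent one over the future. By \eqref{eq:loc},
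\[
|\la a(t),v(t)\ra|\les\iint_{s<t<s'}\la s'-s\ra^{-3/2}n(s)n(s')\,ds\,ds' .
\]
We average over $t\in[T,2T]$ with $T\ge1$. By H\"older's inequality, the region $s'-s\ge T/2$ contributes at most a constant times
\[
\|n\|_{L^1(-\infty,2T)}\,T^{-3/4}\|n\|_{L^4(T,\infty)}\le C_g\|n\|_{L^4(T,\infty)} .
\]
In the remaining region $s,s'\in[T/2,3T]$, and $t$ ranges over a set of measure at most $s'-s$. This region contributes at most
\[
\frac1T\iint_{[T/2,3T]^2}\frac{n(s)n(s')}{\la s'-s\ra^{1/2}}\,ds\,ds'
\les T^{-1/2}\|n\|_{L^2(T/2,3T)}^2\les\|n\|_{L^4(T/2,\infty)}^2 .
\]
Both bounds tend to zero as $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The quantity $E$ is continuous in $T$ and equals $\delta$ at $T=0$. Proposition~\ref{prop:boot}, the bound $|\w(t)-\w(0)|\les S^2$, and a continuity argument give global existence and \eqref{eq:main1}.

From now on $r$, $\theta$, $\w$ and $F$ are the unmodified functions on $[0,\infty)$. Letting $T\to\infty$ in \eqref{eq:FT}, we obtain the decomposition $u=e^{-i\theta}r=a+b$ of \eqref{eq:ab} with $T=\infty$. Here $a\in X_1$ and $b\in X_2$ are small. By Lemma~\ref{lem:cubic}, $u\in L^4L^6$ and $f(u)\in N(0,\infty)$. Since $\partial_tu$ is bounded in $H^2$, it follows that $\|u(t)\|_{L^6}\to0$.

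The $N$ norms of the sources of $b$ on $(t,\infty)$ tend to zero. So $e^{itD}b(t)$ converges in $H^3$, by \eqref{eq:X2}. Applying Lemma~\ref{lem:dd} to $a$, we find $\psi_+\in H^3$ such that
\[
u(t)=e^{-itD}\psi_++v(t)+o(1)\ \text{ in }H^3,\qquad e^{itD}v(t)\rightharpoonup0,\qquad\|v\|_{L^\infty H^3}\les\delta .
\]
Since $\la r,\phi_\w\ra=0$ and $r\to0$ in $L^6$, the conservation laws become
\begin{align*}
Q(\psi_0)&=Q(\phi_{\w(t)})+\tfrac12\|v\|_{L^2}^2+Q(\psi_+)+o(1),\\
\cE(\psi_0)&=\cE(\phi_{\w(t)})+\tfrac12\la Dv,v\ra+\tfrac12\la D\psi_+,\psi_+\ra+o(1).
\end{align*}
Choose $t_n\to\infty$ with $v(t_n)\to0$ in $H^3$ and $\w(t_n)\to\w_+$. Evaluating the constants along this sequence, we get
\begin{equation}\label{eq:cons}
\begin{aligned}
Q(\phi_{\w(t)})-Q(\phi_{\w_+})+\tfrac12\|v\|_{L^2}^2&=o(1),\\
\cE(\phi_{\w(t)})-\cE(\phi_{\w_+})+\tfrac12\la Dv,v\ra&=o(1).
\end{aligned}
\end{equation}
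The first line and (H1) give $|\w(t)-\w_+|\les\|v\|_{L^2}^2+o(1)$. Subtract $\w_+$ times the first line from the second. Since $\phi_{\w_+}$ is a critical point of $\cE-\w_+Q$ and $(1-\Pi)v\to0$, we obtain
\[
(m-\w_+)\|v\|_{L^2}^2\les|\w(t)-\w_+|^2+o(1)\les\|v\|_{L^2}^4+o(1).
\]
As $v$ is small, $v\to0$ in $L^2$, and hence in $H^3$. Therefore $\w(t)\to\w_+$, and \eqref{eq:main2} holds. Finally $r\to0$ in $Y_-$, so $\theta'\to\w_+$ by \eqref{eq:mod}.
\end{proof}

\section{Standing waves with threshold obstructions}\label{sec:ex}

In this section $V\in C_c^\infty$, $H=D+V$, and
\[
G(x,\psi)=\big(A(x)\,\psi\otimes\psi,\ \psi\otimes\psi\big),
\]
where $A(x)$ is a smooth Hermitian matrix on the symmetric square of $\C^4$ which is constant for large $|x|$. The cubic Soler nonlinearity has this form. We multiply $G$ by a small parameter $\mu>0$. By scaling, this is the same as considering small solutions. By a \emph{state} of $H$ with energy $e\in[-m,m]$ we mean an eigenfunction or, if $e=\pm m$, an eigenfunction or a resonance. We write $\partial_\psi$ for the holomorphic derivative.

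\begin{prop}\label{prop:small}
Suppose that $H$ has a simple eigenvalue $e_0\in(m/3,m)$ with normalized eigenfunction $\phi_0$, and that $\int G(\phi_0)\,dx\neq0$. Suppose that every state $u$ with energy $e\neq e_0$ satisfies $2e-e_0>m$, and that
\begin{equation}\label{eq:fgr0}
(H-2e+e_0)X=\partial_\psi^2f(\phi_0)(u,u)
\end{equation}
has no solution in $L^2$. Then for small $\mu>0$ and small $|s|$, the equation with potential $(1+s)V$ and nonlinearity $\mu f$ has a standing wave near $\phi_0$, continuous in $(s,\mu)$, that satisfies \textup{(H1)--(H4)}.
\end{prop}

\begin{proof}
Let $e_s$ and $\phi_s$ be the perturbed eigenvalue and eigenfunction. Standard bifurcation from a simple eigenvalue, as in \cite{B1,CT}, gives exponentially decaying standing waves $a\phi_s+O(\mu)$ for $a$ near $1$. Their frequency is $e_s+4\mu a^2\int G(\phi_s)+O(\mu^2)$, and both expansions may be differentiated in $a$. So the frequency parametrizes the branch, and the charge has nonzero derivative. We take $a=1$.

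As $(s,\mu)\to0$, the operator $I+\cR_0(z)\cV$ converges, uniformly for $\operatorname{Im}z\ge0$, to the corresponding operator for $\operatorname{diag}(H-e_0,-\overline H+e_0)$. By Rellich's theorem and unique continuation, $H$ has no exceptional energies with $|e|>m$. The estimate \eqref{eq:high} holds for any Schwartz potential. Hence the limit has a uniformly bounded inverse away from $0$ and the finitely many points $\pm(e-e_0)$. All exceptional values and non-real eigenvalues of $\cH$ therefore lie near these points. The Riesz projection near $0$ has rank two, so it is $P$. This gives (H1). It also gives (H3), because
\[
m-e_0<2(e-e_0)\le2(m-e_0)<m+e_0 .
\]

Let $U=(u_1,u_2)\in L^2$ be an eigenfunction with eigenvalue $\lambda$ near $e-e_0>0$. Since $2e_0-e\in(-m,e_0)$ is in the resolvent set of $H$, the second equation gives $\|u_2\|_{L^2}\les\mu\|u_1\|_{L^2}$. Thus $(\cJ U,U)>0$. The identity $(\cL U,U)=\lambda(\cJ U,U)$ shows that $\lambda$ is real and that $(\cL U,U)>0$. Since $\cV$ decays exponentially, the analytic Fredholm theorem, applied in the variable $\sqrt{z-\ell}$ near the threshold, shows that $\Sigma$ is finite. This proves (H2).

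By \eqref{eq:div}, condition (H4) says that
\[
\cT(\w_0+2\lambda)\big(I+\cV\cR_0(2\lambda)\big)^{-1}\cJ f''(\phi)(U,U)\neq0 .
\]
Suppose that this fails along a sequence $(s,\mu)\to0$, with $\|U\|_{Y_-}=1$. By compactness of $\cR_0$, a subsequence of the $U$ converges in $Y_-$ to $(u,0)$, where $u$ is a state of $H$ with energy $e\ne e_0$. Passing to the limit and using \eqref{eq:div} again gives an $L^2$ solution of \eqref{eq:fgr0}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
\emph{The potential.}
Let $V=-\operatorname{diag}(w_1,w_2,0,0)$ with $w_j\ge0$. The upper left block of $(D-e)^{-1}$ is $(m+e)(-\Delta+m^2-e^2)^{-1}$. So the states of $H$ with energy $e$ correspond to the eigenvectors, with eigenvalue $1$, of
\[
(m+e)\,w_j^{1/2}(-\Delta+m^2-e^2)^{-1}w_j^{1/2},\qquad j=1,2 .
\]
These operators vanish at $e=-m$ and increase strictly on $[-m,m]$, unless $w_j=0$.

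Let $w$ be the sum of two translates, by $\pm x_0$, of a radial bump function. For large $|x_0|$ the two largest eigenvalues $\kappa_1>\kappa_2$ of $2m\,w^{1/2}(-\Delta)^{-1}w^{1/2}$ are simple. The first eigenfunction is nonnegative and even, and the second is odd. We make one of two choices:
\[
\text{(i)}\ \ w_1=\frac{2w}{\kappa_1+\kappa_2},\ \ w_2=\frac w{\kappa_1};\qquad\qquad
\text{(ii)}\ \ w_1=\frac w{\kappa_2},\ \ w_2=0 .
\]
In both cases $H$ has one simple eigenvalue $e_0\in(-m,m)$ and one state $u$ with energy $m$, up to scalars, and no other states. Replacing $w$ by $R^{-2}w(x/R)$ does not change $\kappa_1$ and $\kappa_2$. For large $R$ it gives $\|V\|_{L^\infty}<2m/3$, and so $e_0>m/3$.

A threshold state has the form $c|x|^{-1}+O(|x|^{-2})$, where $c$ is a fixed nonzero multiple of the integral of the upper two components of $Vu$; compare \cite[Section 4]{EGT}. In case (i) we have $c\ne0$, so $u$ is a resonance. In case (ii), $\phi_0$ is even and $u$ is odd under the parity $\psi(x)\mapsto\beta\psi(-x)$. So $c=0$, and $u$ is an eigenfunction.

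\emph{The nonlinearity.}
Let $\Psi\ne0$ be a bounded solution of $(H-2m+e_0)\Psi=0$, chosen even in case (ii). By \eqref{eq:div} and smooth division, an $L^2$ solution of \eqref{eq:fgr0} would decay rapidly. Pairing with $\Psi$ would then give
\[
\int\big(A(x)\,u\otimes u,\ \Psi\otimes\phi_0+\phi_0\otimes\Psi\big)\,dx=0 .
\]
Outside a large ball the functions $u$, $\Psi$ and $\phi_0$ are real analytic, and by unique continuation they do not vanish identically there. So they are all nonzero at some point, and the integral is a nontrivial linear functional of $A$. In case (ii) it remains nontrivial on those $A$ for which $G$ is invariant under parity, because reflected points contribute equally. Hence a small compactly supported perturbation of the Soler nonlinearity makes both this integral and $\int G(\phi_0)$ nonzero. Proposition~\ref{prop:small} now applies.

\emph{The exact obstruction.}
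It remains to choose $s$ so that the threshold of $\cH$ itself is exceptional. Consider $I+\cR_0(\ell)\cV$, where $\ell=m-\w_0$ depends on $(s,\mu)$. For $\mu=0$ it has exactly one eigenvalue near zero, namely $-s$. This eigenvalue is algebraically simple, by the self-adjointness of the Birman--Schwinger operators above. It therefore continues to a simple eigenvalue $\nu(s,\mu)$.

The operator $\cR_0(\ell)\cV$ is the product of $\cR_0(\ell)\cJ$ and $\cJ\cV$, both of which are Hermitian. So its spectrum is symmetric under conjugation, and $\nu$ is real. For small $\mu$, the intermediate value theorem gives a small $s$ with $\nu(s,\mu)=0$. Then $\cN_\ell$ is spanned by a function $U$ close to $(u,0)$ in $Y_-$. In case (i) the coefficient of $|x|^{-1}$ in $U$ is nonzero by continuity, so $U$ is a resonance. In case (ii) $U$ is odd, so this coefficient vanishes and $U\in L^2$.
\end{proof}

\end{document}
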